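\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\SU}{\mathrm{SU}_q(2)}
\newcommand{\sq}{\mathrm{S}^2_q}
\newcommand{\su}{\mathcal{U}_q(\mathrm{su}(2))}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lt}{\triangleright}
\newcommand{\rt}{\triangleleft}
\newcommand{\half}{\tfrac12}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inv}{inv}

\title{An elementary diagonalization of the gauged\\
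Laplacians on the quantum Hopf bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Landi, Reina and Zampini on the
monopole Laplacians of the standard Podle\'s sphere. It covers the relation
with the Casimir element, the equivalence with the Laplacians of the Grassmann
connections, and the spectrum with a complete set of eigenfunctions. The
Peter--Weyl theorem is replaced by a positivity argument on words in the
generators of $\SU$, and no result of representation theory is assumed.
\end{abstract}

\section{Introduction}

A charged particle on the sphere $\mathrm{S}^2$, in the field of a monopole,
has for wave functions the sections of a line bundle associated with the Hopf
fibration $\mathrm{SU}(2)\to\mathrm{S}^2$. Its Hamiltonian is the difference of
the Casimir operators of $\mathrm{SU}(2)$ and $\mathrm{U}(1)$, and its
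eigenspaces are the Landau levels in Haldane's model of the Hall effect
\cite{H83}.

Landi, Reina and Zampini \cite{LRZ} found the counterpart of this picture on
the standard Podle\'s sphere $\sq$, with the monopole of Brzezi\'nski and Majid
\cite{BM93}. They expressed the gauged Laplacian on each line bundle $\cl_n$
through the Casimir element of $\su$, identified it with the Laplacian of a
Grassmann connection, and diagonalized it. The energies are
$$
\lambda_{n,J}=q^{-n-1}\Big([J-\tfrac n2]\,[J+\tfrac n2+1]+\half[n]\Big),
\qquad J=\tfrac{|n|}2,\ \tfrac{|n|}2+1,\ \dots,
$$
with multiplicity $2J+1$, the brackets denoting $q$-numbers. These results
\cite[Props.~6.2--6.4]{LRZ} make up Theorem~\ref{main} below.

The deepest ingredient in \cite{LRZ} is the completeness of the eigenfunctions.
It comes from the decomposition of $\cl_n$ into irreducible modules, which is
quoted from \cite{SW07} and is a form of the Peter--Weyl theorem for $\SU$
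\cite{W87} (see also \cite{K89,KS97}). Such a decomposition is an input also in
the later treatments of the four-dimensional calculus \cite{LZ} and of the
quantum projective plane \cite{DL}.

Here we obtain completeness from two observations on words in the entries of
the defining matrix of $\SU$. Modulo shorter words, the row indices and the
column indices of a word can be permuted separately, at the cost of a power of
$q$. And the generators of $\su$ act on words with positive coefficients. Hence
the leading terms of an eigenfunction cannot cancel, and completeness follows
by induction on the length, without any coefficient being computed. We need no
Haar state, no complete reducibility or classification of representations, no
Clebsch--Gordan rule, and no monomial basis of the algebra. The second
simplification concerns the Grassmann connection. The two computations of
\cite[Props.~4.1 and 6.2]{LRZ}, of first and of second order, are replaced by
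one differentiation of the normalization of a frame, valid for both signs
of~$n$.

Several ingredients are known. The first observation is the elementary half of
the description of the associated graded algebra of quantum $\mathrm{SL}(2)$ in
terms of two quantum planes \cite[Prop.~5.9]{G19}, and the same reordering of
indices is used for stated skein algebras \cite[Sect.~4]{Le18}. The generation
of all eigenfunctions from powers of one generator is in \cite{LRZ}, as are the
vanishing identities behind \eqref{vanish}. We also keep the short derivation
of the Casimir relation given there. Our contribution is the use of positivity
in Lemma~\ref{words}, together with the shorter route to the Grassmann
Laplacian.

In Sect.~\ref{se:bundle} we fix the algebras and construct a basis of each line
bundle. The differential forms are recalled in Sect.~\ref{se:forms}, the two
connections are compared in Sect.~\ref{se:conn}, and the theorem is stated and
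proved in Sect.~\ref{se:lap}. The normalization of the frames is checked in
App.~\ref{se:app}.

\section{The bundle and its harmonics}\label{se:bundle}

The conventions are those of \cite{LRZ}. We take $0<q<1$ and write
$[x]=(q^x-q^{-x})/(q-q^{-1})$ and $\IN=\{0,1,2,\dots\}$.

\subsection{The algebras and the two actions}

Let $\ca=\ca(\SU)$ be the unital $*$-algebra with generators $a,c$ and
relations
\begin{equation}\label{rel}
ac=qca,\quad ac^*=qc^*a,\quad cc^*=c^*c,\quad a^*a+c^*c=aa^*+q^2cc^*=1 .
\end{equation}
We label the entries of its defining matrix by signs,
$$
\begin{pmatrix}u_{--}&u_{-+}\\ u_{+-}&u_{++}\end{pmatrix}
=\begin{pmatrix}a&-qc^*\\ c&a^*\end{pmatrix}.
$$
The counit is the character $\epsilon(u_{ij})=\delta_{ij}$. For
$j,k\in\{-,+\}$, the relations \eqref{rel} and their adjoints give
\begin{equation}\label{swap}
u_{-j}\,u_{+k}=q\,u_{+j}\,u_{-k}+e_{jk},\qquad
u_{j-}\,u_{k+}=q\,u_{j+}\,u_{k-}+e_{jk},
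\end{equation}
with the scalars $e_{--}=e_{++}=0$, $e_{-+}=1$, $e_{+-}=-q$.

The Hopf algebra $\su$ has generators $K^{\pm1},E,F$, with
$$
KE=qEK,\qquad KF=q^{-1}FK,\qquad EF-FE=\frac{K^2-K^{-2}}{q-q^{-1}},
$$
and coproduct $\Delta K=K\otimes K$, $\Delta Y=Y\otimes K+K^{-1}\otimes Y$ for
$Y=E,F$. Its Casimir element $C_q$ is given by
\begin{equation}\label{cas}
C_q+\tfrac14=FE+\kappa_+=EF+\kappa_-,\qquad
\kappa_\pm:=\frac{q^{\pm1}K^2-2+q^{\mp1}K^{-2}}{(q-q^{-1})^2}.
\end{equation}
It is central, because $\kappa_-E=E\kappa_+$ and $\kappa_+F=F\kappa_-$.

The canonical left and right actions of $\su$ commute with each other, and each
makes $\ca$ a module algebra. On generators they are
\begin{equation}\label{act}
\begin{aligned}
K\lt u_{i\pm}&=q^{\pm1/2}u_{i\pm},&\quad
E\lt u_{i-}&=u_{i+},&\quad F\lt u_{i+}&=u_{i-},\\
u_{\pm j}\rt K&=q^{\pm1/2}u_{\pm j},&
u_{+j}\rt E&=u_{-j},& u_{-j}\rt F&=u_{+j},
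\end{aligned}
\end{equation}
and $E,F$ give zero in the remaining cases.

\subsection{The line bundles}

The algebra is graded, $\ca=\bigoplus_{n\in\IZ}\cl_n$, by the spaces
$$
\cl_n:=\{x\in\ca : K\lt x=q^{n/2}x\},
$$
with $a,c\in\cl_{-1}$ and $a^*,c^*\in\cl_1$. The subalgebra $\cb:=\cl_0$ is the
coordinate algebra of the sphere $\sq$ \cite{P87}, and the $\cb$-bimodules
$\cl_n$ are its line bundles. The right action preserves $\cl_n$, while
$E\lt\cl_n\subset\cl_{n+2}$ and $F\lt\cl_n\subset\cl_{n-2}$. Moreover,
\begin{equation}\label{kappa}
\kappa_\pm\lt x=[\tfrac{n\pm1}2]^2\,x\qquad\text{for } x\in\cl_n .
\end{equation}

The projections of \cite{HM99,LRZ} are built from the column
$\Psi=\Psi^{(n)}$ with entries
\begin{equation}\label{frame}
\Psi_\mu:=
\begin{cases}
q^{\mu}\binom{n}{\mu}_{q^{-2}}^{1/2}\;c^{*\mu}a^{*\,n-\mu}& n\ge0,\\[6pt]
\binom{|n|}{\mu}_{q^{2}}^{1/2}\;c^{|n|-\mu}a^{\mu}& n\le0,
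\end{cases}
\qquad \mu=0,\dots,|n|,
\end{equation}
where $\binom m\mu_t=\prod_{j=0}^{\mu-1}(1-t^{m-j})/(1-t^{j+1})$. The entries
lie in $\cl_n$. If $\Psi^\dagger$ is the row of their adjoints, then
$\Psi^\dagger\Psi=1$ (see App.~\ref{se:app}). So $\pp:=\Psi\Psi^\dagger$ is a
projection with entries in $\cb$, and
\begin{equation}\label{T}
T:\cl_n\to\ce_n:=\cb^{|n|+1}\pp,\qquad T\phi:=\phi\,\Psi^\dagger,
\end{equation}
is an isomorphism of left $\cb$-modules, with inverse
$\sigma\mapsto\sigma\Psi$.

\subsection{A basis from positive sums of words}

A \emph{word} of length $p\ge0$ is a product $u_{i_1j_1}\cdots u_{i_pj_p}$. It
has \emph{type} $(p,r,l)$ if there are $r$ minus signs among its column indices
$j_1,\dots,j_p$ and $l$ minus signs among its row indices $i_1,\dots,i_p$. Such
a word lies in $\cl_{p-2r}$, and $\rt K$ multiplies it by $q^{p/2-l}$. Let
$\ca_{<p}$ be the span of the words of length less than $p$. For
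$0\le r,l\le p$, let $P_{p,r,l}\subset\ca$ be the set of nonempty finite sums of
strictly positive multiples of words of type $(p,r,l)$.

By the coproduct and \eqref{act}, the operator $F\lt$ sends a word to the sum
over all ways of changing one column index from $+$ to $-$, each term being
weighted by a power of $q^{1/2}$. The other three operators behave likewise.
Hence
\begin{equation}\label{pos}
\begin{aligned}
F\lt P_{p,r,l}&\subset P_{p,r+1,l}\quad(r<p),&\qquad
E\lt P_{p,r,l}&\subset P_{p,r-1,l}\quad(r>0),\\
P_{p,r,l}\rt E&\subset P_{p,r,l+1}\quad(l<p),&
P_{p,r,l}\rt F&\subset P_{p,r,l-1}\quad(l>0).
\end{aligned}
\end{equation}

\begin{lemm}\label{words}
Let $x\in P_{p,r,l}$. Then $x\ne0$, and every word of type $(p,r,l)$ belongs to
$\IC x+\ca_{<p}$.
\end{lemm}

\begin{proof}
By \eqref{pos}, the element $E^r\lt x\rt F^l$ lies in $P_{p,0,0}$, so it is a
positive multiple of $a^{*p}$. Its counit is then positive, and $x\neq0$.

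Fix a word $v$ of type $(p,r,l)$. Any other word of this type is reached from
$v$ by a sequence of exchanges, each of two adjacent unequal row indices or of
two adjacent unequal column indices. By \eqref{swap}, such an exchange
multiplies a word by $q^{\pm1}$ modulo $\ca_{<p}$. Thus every term of $x$ is a
positive multiple of $v$ modulo $\ca_{<p}$. Adding the terms gives
$x\in\gamma v+\ca_{<p}$ with $\gamma>0$, and we divide by $\gamma$.
\end{proof}

\begin{prop}\label{basis}
For each $n\in\IZ$, the elements
\begin{equation}\label{phi}
\phi_{n,J,l}:=\big(c^{J-n/2}a^{*\,J+n/2}\big)\rt E^l,
\qquad J\in\tfrac{|n|}2+\IN,\quad l=0,\dots,2J,
\end{equation}
form a basis of $\cl_n$, and
$(C_q+\frac14)\lt\phi_{n,J,l}=[J+\half]^2\,\phi_{n,J,l}$.
\end{prop}

\begin{proof}
Put $p=2J$ and $r=J-n/2$. This matches the triples $(n,J,l)$ bijectively with
the types $(p,r,l)$, and $\phi_{n,J,l}\in P_{p,r,l}\subset\cl_n$ by \eqref{pos}.
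By Lemma~\ref{words} these elements are nonzero and, by induction on the
length, their span contains every word. Since $\ca=\bigoplus\cl_n$, those with
a given $n$ span $\cl_n$.

A word of type $(p,r,0)$ contains only the letters $c$ and $a^*$, and
$ca^*=qa^*c$. So $P_{p,r,0}$ consists of the positive multiples of
$c^ra^{*\,p-r}$, and by \eqref{pos} the element $\phi_{n,J,l}$ is a multiple of
$F^r\lt a^{*p}\rt E^l$. As $E\lt a^{*p}=0$, formulas \eqref{cas} and
\eqref{kappa} give $(C_q+\frac14)\lt a^{*p}=[J+\half]^2a^{*p}$. The same
eigenvalue holds for $\phi_{n,J,l}$, because $C_q\lt$ commutes with $F\lt$ and
with $\rt E$.

For fixed $n$, the $\phi_{n,J,l}$ are therefore nonzero joint eigenvectors of
$(C_q+\frac14)\lt$ and $\rt K$, with eigenvalues $([J+\half]^2,\,q^{J-l})$.
These pairs are distinct, since $[x]$ is positive and strictly increasing for
$x>0$. This proves linear independence.
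\end{proof}

\begin{rema}\label{PW}
The Peter--Weyl decomposition is now a consequence. The span $V_J^{(n)}$ of
$\phi_{n,J,0},\dots,\phi_{n,J,2J}$ is an eigenspace of $C_q\lt$ in $\cl_n$,
hence a right $\su$-module, and $\rt K$ has simple spectrum on it. A nonzero
submodule thus contains some $\phi_{n,J,l}$. It then contains
$\phi_{n,J,l}\rt F^l\in P_{p,r,0}$, which is a positive multiple of the
generator $\phi_{n,J,0}$. So $V_J^{(n)}$ is irreducible, of spin $J$.
\end{rema}

\section{The horizontal calculus}\label{se:forms}

Only the horizontal part of Woronowicz's three-dimensional calculus \cite{W87}
enters the definition of the Laplacian. This is the graded algebra $\ch$ which
is free as a left $\ca$-module on $1,\omega_+,\omega_-,\omega_+\wedge\omega_-$,
with the rules
\begin{equation}\label{forms}
\omega_\pm x=q^nx\,\omega_\pm\quad(x\in\cl_n),\qquad
\omega_\pm\wedge\omega_\pm=0,\qquad
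\omega_-\wedge\omega_+=-q^{-2}\omega_+\wedge\omega_- .
\end{equation}
Set $X_+=q^{1/2}EK$ and $X_-=q^{-1/2}FK$. Dropping from the exterior derivative
the terms that contain the vertical form $\omega_z$ leaves the operator
\begin{equation}\label{D}
Dx=(X_+\lt x)\,\omega_++(X_-\lt x)\,\omega_-,\qquad
D(x\,\omega_\pm)=Dx\wedge\omega_\pm\qquad(x\in\ca),
\end{equation}
which vanishes on 2-forms. It is a graded derivation of $\ch$. Indeed, the
Leibniz rule on $\ca$ expresses
$\Delta X_\pm=1\otimes X_\pm+X_\pm\otimes K^2$, and for $x\in\cl_n$ both
$D(\omega_\pm x)$ and $-\omega_\pm\wedge Dx$ are equal to
$q^n(X_\mp\lt x)\,\omega_\mp\wedge\omega_\pm$.

The subspaces
$$
\ch_n:=\cl_n\oplus\big(\cl_{n+2}\,\omega_+\oplus\cl_{n-2}\,\omega_-\big)
\oplus\cl_n\,\omega_+\wedge\omega_-
$$
are preserved by $D$ and satisfy $\ch_n\wedge\ch_m\subset\ch_{n+m}$. The
two-dimensional calculus on $\sq$ \cite{P89,M05} is $\Omega:=\ch_0$, with
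differential $\dd:=D|_{\ch_0}$. Its Hodge operator \cite{M05,LRZ} is given, for
$f\in\cb$, $x\in\cl_2$ and $y\in\cl_{-2}$, by
$$
\star f=f\,\omega_+\wedge\omega_-,\qquad
\star(x\,\omega_++y\,\omega_-)=x\,\omega_+-y\,\omega_-,\qquad
\star(f\,\omega_+\wedge\omega_-)=f .
$$
It is a map of $\cb$-bimodules, since $\omega_\pm$ commute with $\cb$.

Multiplication identifies $\Omega\otimes_\cb\cl_n$ with $\ch_n$; as
$\Psi^\dagger\Psi=1$, the inverse is
$\eta\mapsto\sum_\mu\eta\Psi_\mu^*\otimes\Psi_\mu$. Under this identification
the operator $\star\otimes\id$, again written $\star$, satisfies
\begin{equation}\label{star}
\star(x\,\omega_\pm)=\pm x\,\omega_\pm\quad(x\in\cl_{n\pm2}),\qquad
\star(\phi\,\omega_+\wedge\omega_-)=q^{-2n}\phi\quad(\phi\in\cl_n).
\end{equation}
The factor $q^{-2n}$ comes from moving $\phi$ to the right of the 2-form.

\section{The monopole as a Grassmann connection}\label{se:conn}

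The monopole covariant derivative \cite{BM93} on $\cl_n$ is
$\nabla\phi:=D\phi$. The Grassmann connection on $\ce_n$ is
$\nabla\sigma:=(\dd\sigma)\pp$, with values in
$\Omega\otimes_\cb\ce_n=\Omega^{\oplus(|n|+1)}\pp$. In these terms the
isomorphism $\id\otimes T$ induced by \eqref{T} is the map
$\eta\mapsto\eta\Psi^\dagger$ on $\ch_n$.

\begin{prop}\label{grass}
For every $n\in\IZ$ one has $\nabla\circ T=(\id\otimes T)\circ\nabla$ on
$\cl_n$.
\end{prop}

\begin{proof}
Differentiating $\Psi^\dagger\Psi=1$ gives
$(D\Psi^\dagger)\Psi+\Psi^\dagger D\Psi=0$. One of $\Psi,\Psi^\dagger$ has
entries that are monomials in $a,c$, and these are annihilated by $X_-$. The
other has entries that are monomials in $a^*,c^*$, annihilated by $X_+$. So one
summand lies in $\ca\,\omega_+$ and the other in $\ca\,\omega_-$, and each is
zero:
\begin{equation}\label{vanish}
(D\Psi^\dagger)\Psi=0 .
\end{equation}
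For $\phi\in\cl_n$ the Leibniz rule now yields
$$
\dd(\phi\Psi^\dagger)\,\pp
=(D\phi)\,\Psi^\dagger\Psi\Psi^\dagger+\phi\,(D\Psi^\dagger)\Psi\Psi^\dagger
=(D\phi)\,\Psi^\dagger ,
$$
as claimed.
\end{proof}

\section{The gauged Laplacian and its spectrum}\label{se:lap}

\begin{defi}\label{lap}
Let $\nabla$ be a covariant derivative on a left $\cb$-module $\ce$. On
$\Omega\otimes_\cb\ce$ put $\star:=\star\otimes\id$ and
$\nabla(\alpha\otimes\xi):=\dd\alpha\otimes\xi
+(-1)^{\deg\alpha}\alpha\wedge\nabla\xi$. The \emph{gauged Laplacian} is
$$
\Box_\nabla:=-\half\,{\star}\nabla{\star}\nabla:\ \ce\to\ce .
$$
\end{defi}

\begin{theo}[Landi--Reina--Zampini]\label{main}
Let $n\in\IZ$.
\begin{enumerate}
\item[(i)] On $\cl_n$, with $\su$ acting from the left, the Laplacian of the
monopole is
\begin{equation}\label{box}
\Box_\nabla=\half\,q^{-2n}\big(X_+X_-+q^{-2}X_-X_+\big),
\end{equation}
and it satisfies
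\begin{equation}\label{boxcas}
qK^2\,\Box_\nabla=C_q+\tfrac14-\frac12\left(
\frac{qK^2-2+q^{-1}K^{-2}}{(q-q^{-1})^2}
+\frac{q^{-1}K^2-2+qK^{-2}}{(q-q^{-1})^2}\right).
\end{equation}
Equivalently,
$q^{n+1}\Box_\nabla=C_q+\frac14
-\half\big([\frac{n+1}2]^2+[\frac{n-1}2]^2\big)$.

\item[(ii)] The isomorphism $T:\cl_n\to\ce_n$ intertwines this operator with
the Laplacian of the Grassmann connection.

\item[(iii)] The elements $\phi_{n,J,l}$ in \eqref{phi} form a basis of
$\cl_n$, and $\Box_\nabla\phi_{n,J,l}=\lambda_{n,J}\,\phi_{n,J,l}$ with
\begin{equation}\label{energies}
\begin{aligned}
\lambda_{n,J}
&=q^{-n-1}\Big([J+\half]^2
 -\half\big([\tfrac{n+1}2]^2+[\tfrac{n-1}2]^2\big)\Big)\\
&=q^{-n-1}\Big([J-\tfrac n2]\,[J+\tfrac n2+1]+\half[n]\Big).
\end{aligned}
\end{equation}
The eigenspace of $\lambda_{n,J}$ is the irreducible right $\su$-module
$V_J^{(n)}$, of dimension $2J+1$.
\end{enumerate}
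\end{theo}

\begin{proof}
(i) Since $D$ is a graded derivation, the extension of $\nabla$ to
$\Omega\otimes_\cb\cl_n=\ch_n$ is $D$ itself. For $\phi\in\cl_n$, formulas
\eqref{forms}--\eqref{star} give
$$
D{\star}D\phi=D\big((X_+\lt\phi)\,\omega_+-(X_-\lt\phi)\,\omega_-\big)
=-\big((q^{-2}X_-X_++X_+X_-)\lt\phi\big)\,\omega_+\wedge\omega_- .
$$
Applying $-\half\star$ proves \eqref{box}. Now $X_+X_-=q^{-1}EFK^2$ and
$X_-X_+=qFEK^2$, and $K^2$ acts on $\cl_n$ as $q^n$. Therefore
$qK^2\Box_\nabla=\half(EF+FE)$, and \eqref{boxcas} is the average of the two
expressions in \eqref{cas}. The equivalent form follows from \eqref{kappa}.

(ii) By Prop.~\ref{grass}, the map $\id\otimes T$ intertwines the two covariant
derivatives, hence also their extensions in Def.~\ref{lap}. It commutes with
$\star\otimes\id$, which acts on the other factor. So it intertwines the
Laplacians.

(iii) Part (i) and Prop.~\ref{basis} give the basis of eigenvectors and the
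first line of \eqref{energies}. The second line follows from
$[x]^2-[y]^2=[x-y][x+y]$, used for $(x,y)=(J+\half,\frac{n+1}2)$ and for
$(x,y)=(\frac{n+1}2,\frac{n-1}2)$. As $\lambda_{n,J}$ is strictly increasing in
$J$, its eigenspace is exactly the module $V_J^{(n)}$ of Remark~\ref{PW}.
\end{proof}

\begin{rema}
The asymmetry between monopole and antimonopole found in \cite{LRZ} can be read
from the first line of \eqref{energies}, which gives
$\lambda_{-n,J}=q^{2n}\lambda_{n,J}$. For $n\ne0$ the two energies are
different, since
$\lambda_{n,J}\ge\lambda_{n,|n|/2}=\half q^{-n-1}[\,|n|\,]>0$. As $q\to1$ both
tend to the classical value $J(J+1)-n^2/4$.
\end{rema}

\appendix

\section{The normalization of the frames}\label{se:app}

For completeness we verify that $\Psi^\dagger\Psi=1$ for the columns
\eqref{frame}, by the usual device of inserting the sphere relation repeatedly
(cf.\ \cite[Sect.~3.2]{DL}). For a string $w$ in two letters $x,y$, let
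$\inv_x(w)$ count the pairs of positions with an $x$ to the left of a $y$. The
sum of $t^{\inv_x(w)}$ over the strings of length $m$ with $\mu$ letters $x$ is
$\binom m\mu_t$. Indeed, both quantities equal $1$ for $\mu=0,m$, and both
satisfy $B(m,\mu)=B(m-1,\mu-1)+t^\mu B(m-1,\mu)$; for the sum this is seen by
looking at the last letter.

Let $w$ run over the strings of length $m=|n|$ in $a$ and $c$, and let $|w|_c$
be the number of letters $c$. The last two relations in \eqref{rel} give, by
induction on $m$,
$$
\sum\nolimits_w q^{2|w|_c}\,ww^*=1,\qquad \sum\nolimits_w w^*w=1 .
$$
If $w$ has $\mu$ letters $c$, then $w=q^{-\inv_c(w)}a^{m-\mu}c^\mu$, so the
first sum is $\Psi^\dagger\Psi$ for $n=m$. If $w$ has $\mu$ letters $a$, then
$w=q^{\inv_a(w)}c^{m-\mu}a^\mu$, so the second sum is $\Psi^\dagger\Psi$ for
$n=-m$.

\end{document}
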